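\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\thyp}{t_{\rm hyp}}
\newcommand{\Lhyp}{\Lambda_{\rm hyp}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{The optimal constant for unclouding the sky in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete simply connected Riemannian manifold of dimension $n\geq 2$ and curvature $K\leq -1$. We prove that, after the members of any packing of $M$ by balls or horoballs are shrunk by more than $\frac12\log 3$, they are avoided by a geodesic ray starting from any given point outside the packing. This holds in CAT$(-1)$ spaces with connected boundary and extendible geodesics, and the constant $\frac12\log 3$ is optimal. For horoballs in the real hyperbolic plane, the optimal constant is $\frac12\log\frac{71+17\sqrt{17}}{64}$. In large dimension, shrinking by $6\log n/n$ is enough. We deduce bounds on the height of the lowest closed geodesics in finite volume manifolds.
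\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a proper CAT$(-1)$ space and $\partial X$ its boundary at infinity. For a closed ball or horoball $H$ and $t\geq0$, let $H(t)$ be the concentric ball or horoball obtained by shrinking $H$ by $t$. It is empty if $H$ is a ball of radius less than $t$. A family of horoballs with disjoint interiors may hide all of $\partial X$ from an observer. The \emph{unclouding problem} of Parkkonen and Paulin \cite{PP1} asks for the least uniform shrinking after which some point of $\partial X$ is sure to be visible. Our main result gives the exact value of the universal constant.

\begin{theorem}\label{thm:main}
Let $X$ be a proper CAT$(-1)$ space whose boundary is connected and has more than one point. Let $(H_\alpha)_{\alpha\in A}$ be a family of balls or horoballs with pairwise disjoint interiors, and let
$$t>t_*=\tfrac12\log 3\approx 0.5493\;.$$
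\begin{enumerate}
\item If $x_0\in X$ lies on a geodesic line, and in the interior of no $H_\alpha$, then some geodesic ray starting from $x_0$ avoids $H_\alpha(t)$ for every $\alpha$.
\item If $H_{\alpha_0}$ is a horoball, then some geodesic line starting from its point at infinity avoids $H_\alpha(t)$ for every $\alpha\neq\alpha_0$.
\end{enumerate}
The constant is optimal: for every $t<t_*$, each of the two assertions fails for some family of horoballs in some complete simply connected Riemannian surface with curvature $-a^2\leq K\leq-1$, where $a$ depends on $t$.
\end{theorem}

Theorem 1.1 of \cite{PP1} treats real hyperbolic spaces, pinched surfaces, symmetric spaces and trees. Its constant depends on the space, and is increased by $2$ for rays starting inside the space. The best universal constant known to us is $1.534$. It was obtained by the same authors in \cite[Theorem 1.1 and \S 4.1]{PP2}, for spaces with arcwise connected boundary and extendible geodesics. Trees with long edges show that the connectedness assumption cannot be dropped.

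In constant curvature the answer is different, and we determine it in the plane. Let
$$\Lhyp=\frac{71+17\sqrt{17}}{64}\;,\qquad \thyp=\tfrac12\log\Lhyp\approx0.3953\;.$$

\begin{theorem}\label{thm:hyp}
Consider assertions (1) and (2) of Theorem \ref{thm:main} for families of horoballs.
\begin{itemize}
\item[(a)] In the real hyperbolic space $\HH^n$, $n\geq2$, both hold if $t>\thyp$.
\item[(b)] In $\HH^2$, both fail for every $t<\thyp$.
\item[(c)] In a complete simply connected Riemannian manifold of dimension at least $2$ with $-a^2\leq K\leq-1$, assertion (2) holds if $t>\thyp+(1-\frac1a)\log2$.
\item[(d)] In $\HH^n$ with $n$ large enough, assertion (2) holds with $t=0$.
\end{itemize}
\end{theorem}

For assertion (2) in $\HH^n$, the constant of \cite{PP1} is $-\log(4\sqrt2-5)\approx0.4203$, and it is described there as sharp. Part (a) shows that it is not. (The example at the end of \cite[\S5]{PP1} only concerns lines that meet a prescribed horoball of the family.) Part (c) lowers the constant of \cite{PP1} for pinched surfaces for every value of $a$, and holds in every dimension.

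From dimension $3$ on, one can see in two opposite directions at once, and the constant tends to $0$ as the dimension grows.

\begin{theorem}\label{thm:high}
Let $M$ be a complete simply connected Riemannian manifold of dimension $n\geq3$ with $K\leq-1$, and let $x_0\in M$.
\begin{itemize}
\item[(a)] Let $(H_\alpha)$ be balls or horoballs whose interiors are pairwise disjoint and do not contain $x_0$. If $t>t_*$, then some geodesic line through $x_0$ avoids every $H_\alpha(t)$.
\item[(b)] Let $n\geq20$ and $t=6\log n/n$. Let $(C_\alpha)$ be closed convex sets at distance at least $2t$ from each other and at least $t$ from $x_0$, for instance the sets $H_\alpha(t)$. Then some geodesic line through $x_0$ avoids every $C_\alpha$.
\end{itemize}
\end{theorem}

Now let $V$ be a complete finite volume manifold with pinched curvature $K\leq-1$, and let $e$ be a cusp of $V$. Normalise the Busemann function $\beta_e$ to increase towards $e$ and to vanish on the boundary of the maximal Margulis neighbourhood of $e$. As in \cite{PP1}, let $h_e(V)$ be the infimum of $\max_\gamma\beta_e$ over the closed geodesics $\gamma$.

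\begin{corollary}\label{cor:closed}
If $V$ has dimension $n\geq2$, then $h_e(V)\leq\min\{t_*,\,6\log n/n\}$. If $V$ has constant curvature $-1$, then also $h_e(V)\leq\thyp$.
\end{corollary}

We do not claim that Theorem \ref{thm:high} or Corollary \ref{cor:closed} is sharp, and apart from Theorem \ref{thm:hyp}~(d) we do not determine the optimal constant in a fixed dimension $n\geq3$.

Among related works, Buyalo, Schroeder and Walz \cite{BSW} proved existence and non-existence results for geodesics avoiding separated sets in negatively curved surfaces. Schroeder \cite{Sch} found bounded geodesic lines through every point of a finite volume manifold of dimension at least $3$. The closest result to Theorem \ref{thm:high} is due to Borb\'ely \cite{Bor}: in a Gromov hyperbolic Hadamard manifold of dimension at least $3$, disjoint convex sets shrunk by the hyperbolicity constant are avoided by a line through any outside point. The idea of using the topology of the sphere of directions comes from these last two papers.

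\medskip
The paper is organised as follows. The proofs in \cite{PP1,PP2} construct the geodesic by successive approximation. We bound instead the connected components of the union of the shadows. Section \ref{sec:chains} does this for chains of overlapping shadows, by induction on their length, and Section \ref{sec:cat} deduces assertions (1) and (2) of Theorem \ref{thm:main}. In Section \ref{sec:metric}, the same scheme gives the following uncovering result. It is the sharp form of \cite[Proposition 1.3]{PP1}, where the constant is $\sqrt5-2\approx0.236$ and any two points must lie on a geodesic line.

\begin{proposition}\label{prop:metric}
Let $Y$ be a connected unbounded metric space. Let $x_\alpha\in Y$ and $0<r_\alpha\leq1$ satisfy $d(x_\alpha,x_\beta)^2\geq4r_\alpha r_\beta$ for $\alpha\neq\beta$. If $s=e^{-\thyp}\approx0.6735$, then the open balls $B(x_\alpha,sr_\alpha)$ do not cover $Y$. For $Y=\RR$, this is false for every larger $s$.
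\end{proposition}

Section \ref{sec:sharp} contains the examples proving all the optimality statements. Section \ref{sec:high} treats higher dimensions, and Section \ref{sec:closed} closed geodesics.

\section{The geometry of chains of horoballs}\label{sec:chains}

We refer to \cite{BH} for CAT$(-1)$ spaces. In the upper halfplane model of $\HH^2$, the distance $d_\HH$ is given by
$$2\cosh d_\HH\big((x,y),(x',y')\big)=\frac{(x-x')^2+y^2+y'^2}{yy'}\;.$$

Fix a proper CAT$(-1)$ space $X$, a point $\omega\in\partial X$, and a Busemann function $\beta$ at $\omega$, increasing towards $\omega$. The \emph{height} of $P\in X$ is $e^{\beta(P)}$. We identify $\xi\in\partial X-\{\omega\}$ with the geodesic line from $\omega$ to $\xi$, and write $\xi(y)$ for the point of height $y$ on this line.

Let $C$ be a horoball centered at $c\neq\omega$. Its \emph{height} $h$ is the height at which the line $c$ enters $C$. Define
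$$u_C(P)=\lim_{y\to0}\;\frac yh\,e^{d(P,c(y))}\;.$$
Then $\log u_C$ is the Busemann function vanishing on the horosphere bounding $C$. It is convex and $1$-Lipschitz, $C=\{u_C\leq1\}$, and $\log u_C=d(\cdot,C)$ outside $C$. As $\beta$ is $1$-Lipschitz, $u_C\geq e^\beta/h$, so no point of $C$ has height more than $h$. In $\HH^2$, with $\omega=\infty$ and height function $y$, we have
$$u_C(x,y)=\frac{(x-c)^2+y^2}{hy}\;.$$

We use a truncated version of the Hamenst\"adt distance. For $Y>0$ and $\xi,\eta\in\partial X-\{\omega\}$, let $D_Y(\xi,\eta)\in[0,+\infty]$ be the infimum of the $x\geq0$ such that
$$d(\xi(y),\eta(y'))\leq d_\HH\big((0,y),(x,y')\big)\quad\text{for all }y,y'\geq Y\;.$$
It is symmetric, and nonincreasing in $Y$. It also satisfies the triangle inequality, because the hyperbolic segment from $(0,y)$ to $(x_1+x_2,y')$ meets the vertical line $x=x_1$ at a height at least $\min\{y,y'\}$.

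If $\xi$ meets $C$, let $\xi(b)$ be its first point in $C$, and put $a=\sqrt{b(h-b)}$. We call $(a,b)$ the \emph{entry data} of $\xi$ in $C$. This point lies on the Euclidean circle with center $(0,h/2)$ and radius $h/2$. By the Cauchy--Schwarz inequality, for all $\lambda,\mu\geq0$,
\begin{equation}\label{eq:CS}
\lambda a+\mu b\leq\frac h2\Big(\mu+\sqrt{\lambda^2+\mu^2}\Big)\;.
\end{equation}

\begin{lemma}\label{lem:entry}
We have $D_b(\xi,c)\leq a$ and $h/2\leq b\leq h$, and
\begin{equation}\label{eq:above}
u_C(\xi(y))\leq\frac{a^2+y^2}{hy}\quad\text{for all }y\geq b\;.
\end{equation}
\end{lemma}

\begin{proof}
Consider the triangle with vertices $c(y_1)$, $c(y_2)$, $\xi(b)$, and its comparison triangle with first two vertices $(0,y_1)$, $(0,y_2)$ and third vertex in $\{x\geq0\}$. As $y_1\to\infty$ and $y_2\to0$, the values of the two Busemann functions at $\xi(b)$ force the third vertex to converge to $(a,b)$. In the limit, the CAT$(-1)$ inequality reads
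$$d(\xi(y),c(y'))\leq d_\HH\big((a,y),(0,y')\big)\qquad(y\geq b,\ y'>0)\;.$$
This gives $D_b(\xi,c)\leq a$, and \eqref{eq:above} on letting $y'\to0$. If $b<h/2$, then \eqref{eq:above} gives $u_C(\xi(h/2))<1$, so $\xi(b)$ is not the first point of $\xi$ in $C$.
\end{proof}

The next lemma contains the computation behind the constant $\log3$.

\begin{lemma}\label{lem:key}
With the same notation, let $\eta$ satisfy $D_{2b/5}(\xi,\eta)\leq2b/\sqrt5$. Then
$$D_h(\eta,c)\leq\frac{\sqrt5}2\,h\;,\qquad u_C\Big(\eta\big(\tfrac9{10}h\big)\Big)\leq\frac52\;,\qquad u_C\Big(\eta\big(\tfrac52h\big)\Big)\leq3\;.$$
\end{lemma}

\begin{proof}
Adding a constant to $\beta$, we may assume that $h=1$. Let $x_1=a+2b/\sqrt5$. By \eqref{eq:CS}, $x_1\leq\sqrt5/2$. The first claim follows from Lemma \ref{lem:entry} and the triangle inequality.

For $y\geq9/10$, the assumption on $\eta$ gives
\begin{equation}\label{eq:corner}
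2\cosh d(\eta(y),\xi(b))\leq\tau+\frac9{5\tau}\;,\qquad\text{where }\tau=\frac yb\;.
\end{equation}
If $y=9/10$, then $\tau\in[\frac9{10},\frac95]$, and the right side is at most $\frac{29}{10}=\frac52+\frac25$. Since $\xi(b)\in C$, this proves the second claim.

Let $y=5/2$. If $b\geq25/26$, then $\tau\in[\frac52,\frac{13}5]$, and the right side of \eqref{eq:corner} is less than $3+\frac13$. The third claim follows in this case.

If $b<25/26$, then $5a>b$. The hyperbolic ray from $P=(x_1,5/2)$ to $0$ lies on the circle $x^2+y^2=Lx$, where $L=x_1+\frac{25}{4x_1}\geq5$. Since $La\geq b=a^2+b^2$, this ray meets the vertical line $x=a$ at a point $Q=(a,y')$ with $y'\geq b$. Write $u(x,y)=(x^2+y^2)/y$. By the assumption on $\eta$ and by \eqref{eq:above},
$$u_C(\eta(5/2))\leq e^{d_\HH(P,Q)}\,u(Q)=u(P)\leq\frac{5/4+25/4}{5/2}=3\;.\qedhere$$
\end{proof}

A \emph{chain} is a sequence $(\xi_0,C_1,\xi_1,\dots,C_k,\xi_k)$, with $k\geq1$, such that the $C_i$ are horoballs not centered at $\omega$, at distance at least $\log3$ from each other, and both lines $\xi_{i-1}$ and $\xi_i$ meet $C_i$. The reverse of a chain is a chain.

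\begin{proposition}\label{prop:chain}
In a chain, let $C=C_j$ have maximal height $h$, and let $(a,b)$ be the entry data of $\xi_j$ in $C$. Then
\begin{equation}\label{eq:chain}
D_{2b/5}(\xi_j,\xi_k)\leq\frac{2b}{\sqrt5}\;.
\end{equation}
Moreover $D_h(\xi_0,\xi_k)\leq\sqrt5\,h$, and $\eta=\xi_0$ and $\eta=\xi_k$ both satisfy the conclusions of Lemma \ref{lem:key}.
\end{proposition}

\begin{proof}
The last sentence follows from Lemma \ref{lem:key} and from \eqref{eq:chain}, applied to the chain and to its reverse. We prove \eqref{eq:chain} by induction on $k$. It is trivial if $j=k$.

Otherwise, let $C'$ be a horoball of maximal height $h'\leq h$ in the shorter chain $(\xi_j,C_{j+1},\dots,\xi_k)$. By induction,
$$D_{h'}(\xi_j,\xi_k)\leq\sqrt5\,h'\;,\qquad u_{C'}\big(\xi_j(\tfrac9{10}h')\big)\leq\tfrac52\;,\qquad u_{C'}\big(\xi_j(\tfrac52h')\big)\leq3\;.$$
In view of the first inequality, it suffices to prove that $b\geq\frac52h'$.

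By convexity of $\log u_{C'}$, we have $u_{C'}(\xi_j(y))<3$ for $\frac9{10}h'\leq y<\frac52h'$. On the other hand $u_{C'}(\xi_j(b))\geq3$, because $\xi_j(b)\in C$. It remains to exclude the case $b<\frac9{10}h'$. In this case $y=\frac9{10}h'$ satisfies $\frac h2\leq b<y\leq\frac9{10}h$. As $a\leq h/2$, inequality \eqref{eq:above} gives
$$u_C(\xi_j(y))\leq\frac h{4y}+\frac yh\leq\frac{53}{45}\;.$$
So $\xi_j(y)$ is within $\log\frac{53}{45}$ of $C$ and within $\log\frac52$ of $C'$. Hence $d(C,C')\leq\log\frac{53}{18}<\log3$, a contradiction.
\end{proof}

\section{Unclouding the sky of CAT$(-1)$ spaces}\label{sec:cat}

We prove assertions (1) and (2) of Theorem \ref{thm:main}. Discard the balls of radius at most $t_*$, and put $C_\alpha=H_\alpha(t_*)$. These sets are at distance at least $\log3$ from each other. The observer is $x_0$ in assertion (1). In assertion (2), it is the point at infinity $\omega$ of $H_{\alpha_0}$, and we omit the index $\alpha_0$.

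Let $O_\alpha\subset\partial X$ be the set of endpoints of the rays or lines from the observer that meet the open ball or horoball associated with $C_\alpha$. It is open. It suffices to find a point of $\partial X$, other than the observer, outside every $O_\alpha$.

Call two points \emph{linked} if they lie in the first and last terms of a finite sequence of distinct sets $O_\alpha$ in which consecutive terms meet. This is an equivalence relation on $\bigcup O_\alpha$ with open classes. So any two points of a connected subset of $\bigcup O_\alpha$ are linked.

When studying one such finite sequence, we may assume that its $C_\alpha$ are horoballs. Indeed, glue a halfline to $X$ at the center of each ball involved. The new space is proper and CAT$(-1)$, the union of the ball and its halfline is a horoball, and the mutual distances are unchanged.

\begin{proof}[Proof of assertion (2)]
Normalise heights so that $H_{\alpha_0}$ is the set of points of height at least $1$. Suppose that the $O_\alpha$ cover $\partial X-\{\omega\}$, and let $E$ be the class of some point $\xi_0$. It is open and closed in $\partial X-\{\omega\}$. By Proposition \ref{prop:chain}, $D_1(\xi_0,\xi)\leq\sqrt5$ for every $\xi\in E$. Thus all the lines from $\omega$ to $E$ meet a fixed bounded set, and $\omega$ is not in the closure of $E$. So $E$ is a nonempty proper open and closed subset of $\partial X$, a contradiction.
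\end{proof}

Assertion (1) follows from the next result, since the two ends of a line through $x_0$ make an angle $\pi$ at $x_0$ and $\partial X$ is connected. Angles are Alexandrov angles.

\begin{proposition}\label{prop:angle}
If the observer is $x_0$, then the rays from $x_0$ to two linked points make an angle less than $\pi$.
\end{proposition}

\begin{proof}
Glue one more halfline at $x_0$, and let $\omega$ be its end. Normalise heights so that $P\in X$ has height $e^{-d(x_0,P)}$. The two points are the ends of a chain $(\xi_0,C_1,\dots,\xi_k)$. We use the notation of Proposition \ref{prop:chain}, and call $c$ the center of $C$. As $d(x_0,C)\geq t_*$, we have $b\leq h\leq1/\sqrt3$.

Let $\theta_1$ be the angle at $x_0$ between $c$ and $\xi_j$, and $\theta_2$ the angle between $\xi_j$ and $\xi_k$. By symmetry and the triangle inequality for angles, it suffices to prove that $\theta_1+\theta_2<\pi/2$. Recall that if $P,Q$ are at distances $r,r'$ from $x_0$ and make an angle $\theta$ there, then
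\begin{equation}\label{eq:cos}
\cosh d(P,Q)\geq\cosh r\cosh r'-\sinh r\sinh r'\cos\theta\;.
\end{equation}
Take $P=\xi_j(b)$ and let $Q$ tend to $c$. This gives $h\geq b+\frac{1-b^2}b\sin^2\frac{\theta_1}2$, so that
$$\sin\frac{\theta_1}2\leq\frac a{\sqrt{1-b^2}}\leq\sqrt{3/2}\;a<0.55\;.$$
Next take $P=\xi_j(Y)$ and $Q=\xi_k(Y)$ with $Y=2b/5$, so that $Y^2\leq4/75$. We have $2Y\sinh\frac{d(P,Q)}2\leq D_Y(\xi_j,\xi_k)$. By \eqref{eq:cos} and \eqref{eq:chain},
$$\sin\frac{\theta_2}2\leq\frac{2b/\sqrt5}{1-Y^2}\leq0.945\,b<0.55\;.$$
Since $\arcsin z\leq1.06\,z$ on $[0,0.55]$, inequality \eqref{eq:CS} gives
$$\frac{\theta_1+\theta_2}2\leq\frac{1.06}{2\sqrt3}\Big(0.945+\sqrt{1.5+0.945^2}\Big)<0.77<\frac\pi4\;.\qedhere$$
\end{proof}

\section{A sharp metric uncovering theorem}\label{sec:metric}

Differentiation shows that
\begin{equation}\label{eq:Lhyp}
\Lhyp=\min_{m>0}\frac{(1+m)^2(1+2m)}{4m}\;,
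\end{equation}
the minimum being attained at $m_0=(\sqrt{17}-1)/8$. Put
$$s=\Lhyp^{-1/2}\approx0.67350\;,\qquad w=s(1+2m_0)\approx1.19935\;,\qquad\sigma_0=\sqrt{\frac{m_0}{1+2m_0}}\;.$$
Then $w\sigma_0^2=sm_0$ and $2\sigma_0=s(1+m_0)$, whence
\begin{equation}\label{eq:rel}
2\sigma_0-w\sigma_0^2=s\;,\qquad s+2w\sigma_0^2=w\;.
\end{equation}
In the next lemma, $\epsilon=0$ serves for an observer at infinity, and $\epsilon=1$ for an observer inside $\HH^n$.

\begin{lemma}\label{lem:metric}
Let $\epsilon\in\{0,1\}$. Let $x_1,\dots,x_k$ be points of a metric space and $r_1,\dots,r_k\in(0,1]$, with
$$d(x_i,x_l)\geq2(r_ir_l)^{1/2}+\frac\epsilon3(r_ir_l)^{3/2}\qquad(i\neq l)\;.$$
Let $B_i=B\big(x_i,sr_i(1+\epsilon r_i^2/10)\big)$, and assume that $B_i$ meets $B_{i+1}$ for $1\leq i<k$. If $r_j$ is maximal, then every point of $\bigcup B_i$ is within $wr_j+\epsilon r_j^3/3$ of $x_j$.
\end{lemma}

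\begin{proof}
We use induction on $k$. Put $r=r_j$ and $\delta=\epsilon r^2\in[0,1]$. The claim is clear for the points of $B_j$. By symmetry, it remains to treat $U=\bigcup_{i>j}B_i$ when $j<k$.

Choose $l>j$ with $r_l$ maximal, and write $r_l=\sigma^2r$ with $0<\sigma\leq1$. By induction, $U$ lies within $r(w\sigma^2+\delta\sigma^6/3)$ of $x_l$. As $U$ meets $B_j$,
$$2\sigma+\frac{\delta\sigma^3}3\leq\frac{d(x_j,x_l)}r\leq s\Big(1+\frac\delta{10}\Big)+w\sigma^2+\frac{\delta\sigma^6}3\;.$$
Hence $2\sigma-w\sigma^2\leq s(1+\delta/10)$. Since $1.1\,s<2-w$, the number $1$ lies strictly between the two roots of the corresponding quadratic equation. So $\sigma$ is at most the smaller root
$$\sigma(\delta)=\frac{1-\sqrt{1-ws(1+\delta/10)}}w\;.$$
Therefore $U$ lies within $r\,\Phi(\delta)$ of $x_j$, where
$$\Phi(\delta)=s\Big(1+\frac\delta{10}\Big)+2w\,\sigma(\delta)^2+\frac{2\delta}3\,\sigma(\delta)^6\;.$$
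The function $\sigma(\cdot)$ is positive, increasing and convex on $[0,1]$, so $\Phi$ is convex. By \eqref{eq:rel}, $\sigma(0)=\sigma_0$ and $\Phi(0)=w$. Also $\sigma(1)<0.56$, so $\Phi(1)<1.52<w+\frac13$. Thus $\Phi(\delta)\leq w+\delta/3$ on $[0,1]$, as required.
\end{proof}

\begin{proof}[Proof of the first claim of Proposition \ref{prop:metric}]
If the balls covered $Y$, then any two points would be joined by a finite sequence of distinct balls in which consecutive terms meet. By Lemma \ref{lem:metric} with $\epsilon=0$, the diameter of $Y$ would be at most $2w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp} (a) and (c)]
We begin with (c). Let $\omega$ and $\xi_\alpha$ be the points at infinity of $H_{\alpha_0}$ and $H_\alpha$, and let $r_\alpha=\frac12e^{-d(H_{\alpha_0},H_\alpha)}$. Endow $\partial X-\{\omega\}$ with the Hamenst\"adt distance $d_\infty$ defined by $H_{\alpha_0}$. This space is connected and unbounded. We use two facts from \cite[Corollaries 2.3 and 2.7]{PP1}: the shadow of $H_\alpha(t)$ seen from $\omega$ lies in the closed ball with center $\xi_\alpha$ and radius $2^{1-1/a}e^{-t}r_\alpha$, and $d_\infty(\xi_\alpha,\xi_\beta)^2\geq4r_\alpha r_\beta$ for $\alpha\neq\beta$. Since $2^{1-1/a}e^{-t}<s$, Proposition \ref{prop:metric} proves (c). Taking $a=1$ gives assertion (2) in $\HH^n$.

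For assertion (1) in $\HH^n$, use the angular distance at $x_0$, and put $r_\alpha=e^{-d(x_0,H_\alpha)}\leq1$. In the ball model centered at $x_0$, the horoball $H_\alpha$ is a Euclidean ball of radius $r_\alpha/(1+r_\alpha)$ whose center has norm $1/(1+r_\alpha)$. So the shadow of $H_\alpha(t)$ is the cap with center $\xi_\alpha$ and radius
$$\arcsin(e^{-t}r_\alpha)<\arcsin(sr_\alpha)\leq sr_\alpha(1+r_\alpha^2/10)\;.$$
The last inequality holds because $(\arcsin z-z)/z^3$ is increasing and $\arcsin s<1.1\,s$. Disjointness gives
$$\angle(\xi_\alpha,\xi_\beta)\geq2\arcsin\sqrt{r_\alpha r_\beta}\geq2(r_\alpha r_\beta)^{1/2}+\tfrac13(r_\alpha r_\beta)^{3/2}\;.$$
If the shadows covered the sphere, Lemma \ref{lem:metric} with $\epsilon=1$ would bound the distance between two antipodal points by $2(w+\frac13)<\pi$, which is absurd.
\end{proof}

For comparison, put $\kappa=2^{1-1/a}\geq1$. The constant $t_{\min}$ of \cite[Theorem 1.1 (2)]{PP1} satisfies
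$$\kappa\,e^{-t_{\min}}=\frac4{1+\sqrt{1+\kappa}}-1\leq4\sqrt2-5<s\;,$$
so it is strictly larger than the constant in (c).

\section{Overcast skies in dimension two}\label{sec:sharp}

We treat variable curvature (V) and the hyperbolic plane (H) together, with the following data:
$$\begin{array}{llll}
\text{(V)}\quad&\Lambda_0=3\;,\quad&(p,q)=(\sqrt5/6,\,5/6)\;,\quad&F(m)=(5+m^2)/6\;;\\[1mm]
\text{(H)}&\Lambda_0=\Lhyp\;,&(p,q)=(1/2,\,1/2)\;,&F(m)=(1+m)^2/4\;.
\end{array}$$
In both cases $p^2+q^2=q$, $F(0)\geq\Lambda_0/10$, $F(4)\geq\Lambda_0$, and
\begin{equation}\label{eq:F}
F(m)\geq\Lambda_0\,\frac m{1+2m}\qquad(m\geq0)\;.
\end{equation}
In case (H) this is \eqref{eq:Lhyp}. In case (V) it follows from
$$(5+m^2)(1+2m)-18m=(m-1)^2(2m+5)\;.$$

Given positive numbers $(h_i)_{i\in\ZZ}$, say that $i$ \emph{dominates} $j\neq i$ if $h_i\geq h_k$ for every $k$ between $i$ and $j$, including $j$. Put
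$$z_{ij}=\frac{h_j}{h_i}\;,\qquad m_{ij}=\frac1{h_i}\Big(h_j+2\sum_{k\text{ strictly between }i,j}h_k\Big)\;.$$

\begin{lemma}\label{lem:row}
If $\Lambda_0/2<\Lambda<\Lambda_0$, there is a periodic sequence $(h_i)$ in $(0,1]$ such that $F(m_{ij})\geq\Lambda z_{ij}$ whenever $i$ dominates $j$.
\end{lemma}

\begin{proof}
Let $\lambda=\Lambda_0/\Lambda\in(1,2)$. Define finite words $W_l$ of positive numbers, with sums $N_l$, by
$$W_0=(1)\;,\qquad W_{l+1}=(v_lW_l,\,1,\,v_lW_l)\;,$$
where $v_0=\frac1{10}$ and $v_l=\frac\lambda2(1-1/N_l)<1$ for $l\geq1$. Then $N_1=6/5$, and $N_{l+1}-1=\lambda(N_l-1)$ for $l\geq1$. So we may choose $L$ with $v_LN_L\geq2$. Let $(h_i)$ be the periodic repetition of $(1,v_LW_L)$.

Suppose that $i$ dominates $j$, and write $z=z_{ij}\leq1$ and $m=m_{ij}$. If $h_j=1$, then $h_i=1$ and $m\geq2v_LN_L\geq4$, so $F(m)\geq\Lambda_0\geq\Lambda z$.

Otherwise, by construction, $h_j$ is the middle entry of a symmetric block $h_jW_l$ with $l\leq L$. The other entries of this block are less than $h_j$, and the two entries adjacent to it are at least $h_j/v_l$. Hence $i$ is outside the block, $z\leq v_l$, and $m\geq N_lz$. If $l=0$, then $\Lambda z\leq\Lambda_0/10\leq F(m)$. If $l\geq1$, then $z\leq\frac\lambda2(1-z/m)$, so
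$$z\leq\frac{\lambda m}{\lambda+2m}\leq\frac{\lambda m}{1+2m}\;,$$
and we conclude by \eqref{eq:F}.
\end{proof}

Tile $\RR$ by consecutive intervals $I_i=[c_i-ph_i,\,c_i+ph_i]$, so that $|c_i-c_j|=ph_i(1+m_{ij})$. On the upper halfplane, put $\tau=-\log y$ and
$$u_i(x,y)=\frac{(x-c_i)^2+y^2}{h_iy}\;.$$
The horoball $\{u_i\leq1\}$ contains the segment $I_i\times\{qh_i\}$, whose endpoints we call its \emph{corners}. In case (V), these horoballs are too close to each other in $\HH^2$. We separate them by building under each corner a thin wall that is long to cross.

\begin{proposition}\label{prop:walls}
For every $\Lambda'<\Lambda_0$, there are a periodic tiling as above and a smooth function $\varphi\geq1$ on the upper halfplane, with the same period in $x$ and with $\varphi\equiv1$ in case (H), such that:
\begin{itemize}
\item[(i)] $\varphi=1$ for $y\geq1$, and $\varphi_\tau$, $\varphi_{\tau\tau}$ are nonnegative and bounded;
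\item[(ii)] $\varphi=1$ on the hyperbolic segment from $(x,qh_i)$ to $(c_i,\eta)$, for all $i$, all $x\in I_i$ and all $\eta>0$;
\item[(iii)] for the metric $g=(\varphi^2dx^2+dy^2)/y^2$, all $i\neq j$ and all $\eta>0$,
$$d_g\big((c_i,\eta),(c_j,\eta)\big)\geq\log\big(\Lambda'h_ih_j/\eta^2\big)\;.$$
\end{itemize}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:row} with some $\Lambda>\Lambda'$. Given $i\neq j$, choose $k$ between $i$ and $j$ (both included) with $h_k$ maximal. Exchanging $i$ and $j$ if necessary, we may assume that $k\neq j$. Then $k$ dominates $j$, and $h_i\leq h_k$. Write $m=m_{kj}$ and $z=z_{kj}$.

\medskip\noindent\textbf{Case (H).} We have
\begin{equation}\label{eq:H}
\frac{|c_i-c_j|^2}{h_ih_j}\geq\frac{|c_k-c_j|^2}{h_kh_j}=\frac{F(m)}z\geq\Lambda\;.
\end{equation}
Since $d_\HH((c_i,\eta),(c_j,\eta))\geq\log(|c_i-c_j|^2/\eta^2)$, this proves (iii).

\medskip\noindent\textbf{Case (V).} Let $\ell$ be the vertical halfline going up from the corner of index $k$ on the side of $c_j$. We claim that
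\begin{equation}\label{eq:V}
u_iu_j\geq\Lambda\quad\text{on }\ell\;.
\end{equation}
Indeed $u_i\geq u_k$ on $\ell$. At the point of $\ell$ of height $yh_k$, where $y\geq q$, we have
$$u_ku_j=\frac{(p^2+y^2)(p^2m^2+y^2)}{z\,y^2}\;.$$
If $m\leq5=q^2/p^2$, this is nondecreasing for $y\geq q$, and its value at $y=q$ is $F(m)/z\geq\Lambda$. If $m>5$, it is at least $p^2(1+m)^2>5$. This proves \eqref{eq:V}.

The hyperbolic ray from $(p,q)$ to $0$ is the graph of an increasing function on $(0,p]$, with slope $2/\sqrt5<1$ at $p$. Choose $\epsilon\in(0,\frac1{24})$ so small that $\Lambda e^{-8\epsilon}\geq\Lambda'$ and that this graph has height at least $q-\epsilon$ over $[p-\epsilon,p]$. Let $\chi\geq0$ be smooth, with integral $1$ and support in $(p-\epsilon,p)$. Let $\psi$ be smooth, convex and nondecreasing, vanishing exactly on $(-\infty,-\log(q-\epsilon)]$, and affine near $+\infty$. Choose $B$ with $B\,\psi(-\log(q-2\epsilon))\geq\log(3/p^2)$, and set
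$$\varphi(x,y)=1+B\sum_{l\in\ZZ}\chi\Big(\frac{|x-c_l|}{h_l}\Big)\,\psi\Big(\log\frac{h_l}y\Big)\;.$$
Property (i) is clear. By the choice of $\epsilon$, we have $\varphi=1$ on the convex quadrilateral whose vertices are $\infty$, $c_i$ and the two corners of index $i$. This quadrilateral contains $I_i\times\{qh_i\}$ and the vertical line over $c_i$, which gives (ii).

To prove (iii), note that $g$ is at least the hyperbolic metric, and that for every point $P$,
\begin{equation}\label{eq:lip}
d_\HH\big((c_i,\eta),P\big)\geq\log\frac{h_i}\eta+\log u_i(P)\;,
\end{equation}
and similarly for $j$. A path from $(c_i,\eta)$ to $(c_j,\eta)$ crosses the vertical strip $S$ defined by $(p-\epsilon)h_k\leq|x-c_k|\leq ph_k$ on the side of $c_j$.

Suppose first that the path contains a point $P\in S$ of height at least $(q-2\epsilon)h_k$. Then $d_\HH(P,\ell)\leq3\epsilon/(q-2\epsilon)\leq4\epsilon$, so $u_iu_j(P)\geq\Lambda e^{-8\epsilon}$ by \eqref{eq:V}. By \eqref{eq:lip}, the path has the required length.

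Otherwise, a subpath crosses $S$ below this height, and its $g$-length is at least $\log(3/p^2)$ by the choice of $B$. On $S$ we have $u_i\geq2|x-c_i|/h_i\geq p$, and likewise $u_j\geq p$. Applying \eqref{eq:lip} to the parts before and after this subpath, we find a total length of at least $\log(3h_ih_j/\eta^2)$.
\end{proof}

\begin{proof}[Proof of optimality in Theorem \ref{thm:main}, and of Theorem \ref{thm:hyp} (b)]
Let $0\leq t<\frac12\log\Lambda_0$, and apply Proposition \ref{prop:walls} with $\Lambda'>e^{2t}$.

\medskip\noindent\emph{Observer at infinity.} The metric $g=d\tau^2+e^{2\tau}\varphi^2dx^2$ is complete. Its curvature is $-1-(\varphi_{\tau\tau}+2\varphi_\tau)/\varphi$, which is bounded and at most $-1$. The vertical lines are the geodesic lines starting from the point at infinity of the horoball $H_\infty=\{y\geq2\}$. Let
\begin{equation}\label{eq:U}
U_i(P)=\lim_{\eta\to0}\;\frac\eta{h_i}\,e^{d_g(P,(c_i,\eta))}\;,\qquad H_i=\{U_i\leq e^t\}\;.
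\end{equation}
By (iii), $U_iU_j\geq\Lambda'>e^{2t}$ everywhere if $i\neq j$, so the horoballs $H_i$ are pairwise disjoint. They are disjoint from $H_\infty$, as $U_i\geq y$ and $e^t<2$. By (ii), $H_i(t)=\{U_i\leq1\}$ contains $I_i\times\{qh_i\}$. So every vertical line meets some $H_i(t)$, and assertion (2) fails.

\medskip\noindent\emph{Observer at a point.} Take $R\geq2$ such that $\pi e^R$ is a multiple of the period of the tiling. On the cylinder $x\in\RR/\pi e^R\ZZ$, $\tau>-R$, consider
$$g_R=d\tau^2+\big(1-e^{-2(\tau+R)}\big)^2e^{2\tau}\varphi^2dx^2=dr^2+\varphi^2\sinh^2r\,d\theta^2\;,$$
where $r=\tau+R$ and $\theta=2e^{-R}x$. Adding the pole $x_0$ at $r=0$ gives a smooth complete simply connected surface. Its curvature $-1-(\varphi_{rr}+2\varphi_r\coth r)/\varphi$ is bounded and at most $-1$. In case (H), this surface is $\HH^2$.

Define $U_i$ and $H_i$ by \eqref{eq:U} with $g_R$ in place of $g$, for the finitely many intervals $I_i$ of the circle. As $U_i(x_0)\geq e^R>e^t$, the pole is in no $H_i$. For $\eta\leq h_i$, the segments in (ii) lie in $\{y\leq1\}$. Since $g_R\leq g$, we still have $I_i\times\{qh_i\}\subset H_i(t)$. So every ray from $x_0$ meets some $H_i(t)$.

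It remains to check disjointness. Let $\gamma$ be the unit speed $g_R$-geodesic from $(c_i,\eta)$ to $(c_j,\eta)$, with $i\neq j$ and $\eta$ small, and let $T$ be its length. We claim that
\begin{equation}\label{eq:close}
T\geq\log\big(\Lambda'h_ih_j/\eta^2\big)-2e^{2-2R}\;.
\end{equation}
This is clear if $T\geq2-2\log\eta$. Otherwise
$$\tau(\gamma(v))\geq-\log\eta-\min\{v,T-v\}\geq-1\qquad(0\leq v\leq T)\;.$$
So $\gamma$ misses the pole and lifts to the halfplane, and $\int_\gamma e^{-2\tau}\leq\eta^2e^T\leq e^2$. The $g$-length of the lift is at most
$$\int_\gamma\big(1-e^{-2(\tau+R)}\big)^{-1}\leq T+2e^{-2R}\int_\gamma e^{-2\tau}\leq T+2e^{2-2R}\;.$$
With (iii), this proves \eqref{eq:close}. For $R$ large we get $U_iU_j>e^{2t}$ everywhere. So the $H_i$ are disjoint, and assertion (1) fails.
\end{proof}

Finally, in case (H), put $r_i=\sqrt\Lambda\,h_i/2\leq1$. By \eqref{eq:H}, $|c_i-c_j|^2\geq4r_ir_j$, and the closed intervals with centers $c_i$ and radii $\Lambda^{-1/2}r_i$ cover $\RR$. As $\Lambda$ is arbitrarily close to $\Lhyp$, this proves the last claim of Proposition \ref{prop:metric}.

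\section{Unclouding the sky in higher dimensions}\label{sec:high}

We use the following theorem of Ky Fan \cite{Fan}. Let $F_1,\dots,F_m$ be closed subsets of the sphere $S^{n-1}$, none containing two antipodal points, such that the sets $\pm F_l$ cover $S^{n-1}$. Then there are indices $l_1<\dots<l_n$ and a point $v$ with $(-1)^iv\in F_{l_i}$ for every $i$.

\begin{lemma}\label{lem:fan}
Let $V_1,\dots,V_N$ be open subsets of $S^{n-1}$, such that no connected component of any $V_i$ contains two antipodal points. If $2N<n$, then there is a point $v$ such that neither $v$ nor $-v$ lies in $\bigcup V_i$.
\end{lemma}

\begin{proof}
Otherwise, finitely many components of the $V_i$, together with their antipodal images, cover the sphere. Shrink these components to closed sets $F_l$ with the same property. Each point lies in at most $N$ of the $F_l$, so Fan's theorem gives $n\leq2N$.
\end{proof}

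\begin{proof}[Proof of Theorem \ref{thm:high}]
Identify $\partial M$ with the unit sphere at $x_0$. For (a), apply Lemma \ref{lem:fan} with $N=1$ to the set $V_1=\bigcup O_\alpha$ of Section \ref{sec:cat}. Its hypothesis holds by Proposition \ref{prop:angle}.

For (b), we cut the shadows into pieces and colour the pieces periodically according to their scale, as is usual in dimension theory. Note that $t\leq1$. Write $v(r)=\exp_{x_0}(rv)$ and $\rho_r(v,v')=d(v(r),v'(r))$. By comparison,
\begin{equation}\label{eq:contract}
\rho_r\leq2\sinh(\rho_r/2)\leq2e^{r-r'}\sinh(\rho_{r'}/2)\qquad(0<r\leq r')\;.
\end{equation}
Let $E_\alpha$ be the set of points at which rays from $x_0$ first meet the closed $t/4$-neighbourhood of $C_\alpha$. By \cite[\S2.2]{PP2}, two geodesics starting from a common point outside the $\epsilon$-neighbourhood of a convex set enter this neighbourhood at points at most $2\operatorname{arsinh}(\coth\epsilon)$ apart. So the diameter $\Delta_\alpha$ of $E_\alpha$ satisfies $e^{\Delta_\alpha/2}\leq2\coth(t/4)+\frac12\leq9/t$.

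For each integer $j\geq1$, define the open set
$$U_{\alpha,j}=\big\{v\;:\;d(v(jt),E_\alpha)<\tfrac{11}{20}t\big\}\;.$$
We call $j$ its \emph{level}. A ray meeting $C_\alpha$ reaches $E_\alpha$ at a time at least $3t/4$, so its direction lies in some $U_{\alpha,j}$. If $v\in U_{\alpha,j}$, then $d(v(jt),C_\alpha)<4t/5$. So two different sets of level $j$ are at $\rho_{jt}$-distance at least $2t/5$.

Let $N=\lceil\frac2t\log\frac{10}t\rceil$. Consider a finite sequence of distinct sets $U_{\alpha,j}$, with levels all congruent modulo $N$, in which consecutive terms meet. Let $j$ be its least level. We claim that there is an index $\alpha$ such that
\begin{equation}\label{eq:claim}
d(v(jt),E_\alpha)<\tfrac34t\quad\text{for every }v\text{ in the union of the sequence.}
\end{equation}
Argue by induction on the length. Take a maximal run of consecutive terms of level greater than $j$, and let $j'\geq j+N$ be its least level. By induction, the union of the run has $\rho_{j't}$-diameter at most $\Delta_{\alpha'}+3t/2$ for some $\alpha'$. By \eqref{eq:contract}, its $\rho_{jt}$-diameter is at most
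$$e^{-Nt}\,e^{3/4}\,\frac9t\leq\frac{t^2}{100}\cdot\frac{20}t=\frac t5\;.$$
Hence the sequence has only one term $U_{\alpha,j}$ of level $j$, and every point of its union is within $\rho_{jt}$-distance $t/5$ of that term. This proves \eqref{eq:claim}.

By \eqref{eq:claim}, the union does not contain two antipodal points $v$ and $-v$. Otherwise $x_0$ would be the midpoint of two points at distance less than $t$ from the convex set $C_\alpha$, contradicting $d(x_0,C_\alpha)\geq t$. So the sets $V_i=\bigcup_\alpha\bigcup_{j\equiv i\,(N)}U_{\alpha,j}$, for $1\leq i\leq N$, satisfy the hypothesis of Lemma \ref{lem:fan}. Finally $10/t\leq n$, so $2N<2n/3+2<n$, and the lemma gives the required line.
\end{proof}

In constant curvature, a volume count in the manner of Peres and Schlag \cite{PS} does better.

\begin{proof}[Proof of Theorem \ref{thm:hyp} (d)]
In the upper halfspace model with $H_{\alpha_0}=\{y\geq1\}$, the shadows of the other horoballs are closed balls $B(x_\alpha,r_\alpha)$ in $\RR^d$, where $d=n-1$. They satisfy $r_\alpha\leq1$ and $|x_\alpha-x_\beta|^2\geq4r_\alpha r_\beta$. Put $R_k=2^{-k/10}$, and say that $\alpha$ has \emph{class} $k\geq0$ if $R_{k+1}<r_\alpha\leq R_k$. The balls $B(x_\alpha,R_{k+1})$ of class $k$ form a packing. By Blichfeldt's bound \cite{Bli}, those contained in a given cube fill a fraction at most $\frac{d+2}2\,2^{-d/2}$ of it.

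For $k\in\ZZ$, let $\mathcal Q_k$ be the set of closed dyadic cubes of the largest side not exceeding $R_k/(20\sqrt d)$. Let $L$ be the least integer with $2^{L/10}\geq200\,d^{3/2}$. Then the cubes of $\mathcal Q_{k-L}$ have side at least $5dR_k$. For $k<0$, let $A_k$ be one fixed cube of $\mathcal Q_{-L}$. For $k\geq0$, let $A_k$ be the union of the cubes of $\mathcal Q_k$ that lie in $A_{k-1}$ and meet no shadow of class $k$.

The cubes removed at step $k$ lie in the balls $B(x_\alpha,1.05R_k)$ of class $k$. If such a ball meets $Q\in\mathcal Q_{k-L}$, then $B(x_\alpha,R_{k+1})$ lies in the cube obtained by enlarging $Q$ by the factor $1+1/d$. Hence
$$\vol A_k\geq\vol A_{k-1}-\delta\vol A_{k-L}\;,\qquad\delta=3\cdot\frac{d+2}2\Big(\frac{1.05\cdot2^{1/10}}{\sqrt2}\Big)^d\;.$$
Now $\delta$ decays exponentially in $d$, while $2^L$ grows polynomially. So $2^L\delta\leq1$ for large $d$, and induction gives $\vol A_k\geq\frac12\vol A_{k-1}$ for every $k\geq0$. The nested compact sets $A_k$ are therefore nonempty, and any point of their intersection lies in no shadow.
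\end{proof}

\section{Closed geodesics in finite volume manifolds}\label{sec:closed}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
Take the maximal Margulis neighbourhood of $e$, and small Margulis neighbourhoods of the other cusps, all pairwise disjoint. They lift to a family of horoballs $(H_\alpha)$ with disjoint interiors in the universal cover of $V$.

Suppose that a geodesic ray avoids every $H_\alpha(t)$. Its projection stays in a compact subset of $V$ on which $\beta_e\leq t$. Its tangent vectors accumulate, so the closing lemma \cite{Ebe} gives closed geodesics in arbitrarily small neighbourhoods of the projected ray. Hence $h_e(V)\leq t$.

The corollary now follows from Theorems \ref{thm:main}, \ref{thm:hyp}~(a) and \ref{thm:high}~(b), since $6\log n/n>t_*$ for $2\leq n<20$.
\end{proof}

\begin{thebibliography}{BSW}

\bibitem[Bli]{Bli} H.~F.~Blichfeldt, \emph{The minimum value of quadratic forms, and the closest packing of spheres}, Math. Ann. \textbf{101} (1929), 605--608.

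\bibitem[Bor]{Bor} A.~Borb\'ely, \emph{Geodesics avoiding subsets in Hadamard manifolds}, Proc. Amer. Math. Soc. \textbf{138} (2010), 1085--1092.

\bibitem[BH]{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. \textbf{319}, Springer, 1999.

\bibitem[BSW]{BSW} S.~Buyalo, V.~Schroeder and M.~Walz, \emph{Geodesics avoiding open subsets in surfaces of negative curvature}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 991--1006.

\bibitem[Ebe]{Ebe} P.~Eberlein, \emph{Geometry of nonpositively curved manifolds}, University of Chicago Press, 1996.

\bibitem[Fan]{Fan} K.~Fan, \emph{A generalization of Tucker's combinatorial lemma with topological applications}, Ann. of Math. \textbf{56} (1952), 431--437.

\bibitem[PP1]{PP1} J.~Parkkonen and F.~Paulin, \emph{Unclouding the sky of negatively curved manifolds}, Geom. Funct. Anal. \textbf{15} (2005), 491--533. We refer to the version arXiv:math/0402073.

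\bibitem[PP2]{PP2} J.~Parkkonen and F.~Paulin, \emph{Prescribing the behaviour of geodesics in negative curvature}, Geom. Topol. \textbf{14} (2010), 277--392. We refer to the version arXiv:0706.2579.

\bibitem[PS]{PS} Y.~Peres and W.~Schlag, \emph{Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. \textbf{42} (2010), 295--300.

\bibitem[Sch]{Sch} V.~Schroeder, \emph{Bounded geodesics in manifolds of negative curvature}, Math. Z. \textbf{235} (2000), 817--828.

\end{thebibliography}

\end{document}
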